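\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,cite}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathsf{E}}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Universal Reinforcement Learning\\ in Stationary Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent controls an unknown system with finitely many hidden states, driven
by an arbitrary hidden stationary process. We give a single context tree
algorithm whose long-term average cost is almost surely the least that remains
attainable from the states it visits. No assumption is made on mixing,
observability, controllability or the number of states. When there are no
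irreversible traps, the algorithm is optimal among all policies, including
those that know the model and the initial state and receive $o(\log n)$ bits of
arbitrary advice in their first $n$ steps. This threshold is sharp: we exhibit a
two-state environment in which $O(\log n)$ bits about the past reduce the
average cost from more than $1/4$ to zero. The results carry the universality
of Lempel-Ziv coding for stationary sources over to control.
\end{abstract}

\begin{IEEEkeywords}
Universal control, reinforcement learning, stationary ergodic processes,
partial observation, context tree, average cost.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{t} times $t=1,2,\ldots$, an agent picks an action $A_t$ from a
finite set $\A$, receives an observation $X_t$ from a finite set $\X$, and pays
$C_t=g(A_t,X_t)\in[0,1]$. It is never reset, and it wishes to minimize
\begin{equation}\label{eq:obj}
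\limsup_{T\to\infty}\ \E\Big[\frac1T\sum_{t=1}^T C_t\Big].
\end{equation}
Farias, Moallemi, Van Roy and Weissman \cite{FMVW} showed that this can be done
without a model when each observation depends on a finite window of the past
and the optimal cost does not depend on the initial state. They asked what
happens when the dependence on history is infinite, as in mixing models and
partially observable Markov decision processes (POMDPs).

In data compression the corresponding question has a complete answer. The
Lempel-Ziv code \cite{ZL} is optimal for every stationary ergodic source. We
prove the counterpart for control. The environment has a hidden state $S_t$ and
evolves according to
\begin{equation}\label{eq:model}
(S_{t+1},X_t)=F(S_t,A_t,W_t),
\end{equation}
where $\{W_t\}$ is a hidden stationary process on an arbitrary alphabet, which
we call the \emph{noise}. The agent knows neither $F$ nor the law of the noise.
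Our only assumption is that finitely many states are possible at each time.
With i.i.d.\ noise, \eqref{eq:model} describes all finite POMDPs. With a single
state, it describes the observation of an arbitrary stationary process.

\begin{example}[Rock-Paper-Scissors]\label{ex:rps}
The opponent is an automaton of unknown size. Its moves and transitions depend
on the agent's plays and on a private stationary process, whose correlations
may decay arbitrarily slowly.
\end{example}

\begin{example}[Coding with a Fixed Decoder]\label{ex:code}
An encoder transmits a source over a finite-memory channel to a fixed
sliding-window decoder. The state consists of the last few channel inputs. The
encoder observes the source and the expected distortion. In \cite{FMVW} the
source is Markov. Here it is any stationary ergodic process.
\end{example}

\begin{example}[Restless Bandits]\label{ex:rest}
The costs of several arms form a jointly stationary ergodic process, and only
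the cost of the chosen arm is seen. Markov arms were treated by Ortner et al.\
\cite{ORAM}.
\end{example}

An action may do irreversible harm, and no agent without a model can be sure of
avoiding it. Our main result, Theorem~\ref{th:main}, says that this is the only
price of ignorance. One algorithm attains, almost surely and in every such
environment, the best cost that remains available along its own trajectory. If
there are no traps, it minimizes \eqref{eq:obj} over all policies
(Corollary~\ref{co:opt}). It then also matches policies that are given
$o(\log n)$ bits of advice in $n$ steps, where the advice may depend on the
hidden state and on all past and future noise. Theorem~\ref{th:sharp} shows
that $o(\log n)$ cannot be replaced by $O(\log n)$. Theorem~\ref{th:cont} shows
that the same algorithm handles every continuous kernel on infinite histories,
under the initial-state assumption of \cite{FMVW}.

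The algorithm competes with short decision trees. The difficulty is to show
that short decision trees are good enough. An optimal policy may rely on its
initial state, need unbounded memory, and take arbitrarily long to show whether
it is working. A learner can imitate it only by a lucky guess, and abandoning
unlucky guesses makes the restart times depend on the noise. We overcome these
problems with a randomized stopping rule (Lemma~\ref{le:stop}). For every
realization of the noise, an unlucky guess loses at most one unit of cost in
expectation, while the gain from a lucky guess is unbounded.

Algoet \cite{Algoet} developed the theory of sequential decisions for
stationary processes when actions affect neither the process nor what is
observed. Even-Dar, Kakade and Mansour \cite{EKM} learn connected POMDPs
without resets, and regret bounds are known for POMDPs under mixing and
identifiability conditions \cite{Xiong,Russo}. In those models the noise is
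i.i.d. Results for general reactive environments, such as \cite{RH,Leike},
require the truth to belong to a given countable class. De Farias and Megiddo
\cite{dFM} compete with given experts that deliver their performance from every
history. For known finite POMDPs, the existence of a uniform value, its
pathwise version, and approximation by finite-memory policies are due to
\cite{RSV}, \cite{VZ} and \cite{CSZ}, respectively. Those results use the
Markov property of the belief on a finite state space, which is not available
here.

The idea of restarting until one happens to join a good policy, and of testing
this at many time scales, appears in Feige, Koren and Tennenholtz \cite{FKT};
see also Drucker \cite{Drucker}. Their competitors form a given finite set of
finite-state policies, whereas ours are unrestricted. Randomized stopping
driven by past payoffs goes back to Blackwell and Ferguson \cite{BF}. The
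learning rule is Exp4 \cite{ACFS}, computed by a tree recursion in the manner
of \cite{Willems,Kozuno}, and we claim no novelty for that component.

Section~\ref{se:form} defines the model and the benchmark.
Section~\ref{se:scheme} gives the algorithm, Section~\ref{se:analysis} contains
the analysis, and Section~\ref{se:conc} concludes.

\section{Problem Formulation}\label{se:form}

Assume that $|\A|,|\X|\ge2$. Costs that also depend on the previous
observation, as in \cite{FMVW}, are included by observing pairs. Write
$\omega_t=(W_t,W_{t+1},\ldots)$ and $\omega=\omega_1$, and let $f(s,a,w)$ be
the state component of $F(s,a,w)$. The noise need not be ergodic, and $S_1$ may
depend on it.

\begin{assumption}\label{as:fin}
The states are positive integers. There is a finite-valued function $R$ such
that, almost surely, $S_1\le R(W_1)$, and $f(s,a,W_t)\le R(W_{t+1})$ for all
$t$, all $a$ and all $s\le R(W_t)$.
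\end{assumption}

A finite state space corresponds to constant $R$. Allowing $R$ to vary admits
unbounded dependence on past actions.

\begin{example}[Infinite Memory]\label{ex:inf}
At time $t$ the environment draws an i.i.d.\ order $K_t$. It then generates
$X_t$ from a kernel that depends on $A_t$ and the last $K_t$ action-observation
pairs (cf.\ \cite{CFF}). Suppose that $\E K_t<\infty$ and $\Pr(K_t=0)>0$. Then
$\rho_t=\sup_{u\ge0}(K_{t+u}-u)$ is finite and stationary, and
$\rho_{t+1}\le\rho_t+1$. Include $(\rho_t,\rho_{t+1})$ in $W_t$ and let the
state be the last $\rho_t$ pairs. Assumption~\ref{as:fin} holds with
$R(W_t)=(|\A||\X|)^{\rho_t}$.
\end{example}

A \emph{deterministic policy} $\pi$ maps finite observation strings to actions.
It may be tailored to $F$ and to the law of the noise. A \emph{prior} is a
probability distribution on deterministic policies. Drawing $\pi$ from a prior,
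independently of the noise, is the same as using a randomized policy. Let
$c_t(\pi,s,\omega)$ be the cost at step $t$ when $\pi$ is started in state $s$
with noise $\omega$.

An \emph{advised policy} is a deterministic policy that may read finitely many
further bits from a tape before each action. The tape is an arbitrary function
of $(S_1,\omega)$. We write $m_n$ for the number of bits read in the first $n$
steps.

We judge competitors generously, by their lower logarithmic average cost
\[
\ell(c)=\liminf_{n\to\infty}\frac1{\ln n}\sum_{t=1}^n\frac{c_t}{t}.
\]
Deleting a finite prefix of $c$ does not change $\ell(c)$. Summation by parts
gives
\begin{equation}\label{eq:logavg}
\ell(c)\le\limsup_{T\to\infty}\frac1T\sum_{t=1}^Tc_t .
\end{equation}
For a prior $\nu$, define
\begin{align*}
Z_n(\nu,s,\omega)&=\int\exp\Big(-\sum_{t=1}^n
\frac{c_t(\pi,s,\omega)}{t}\Big)\,\nu(d\pi),\\
\Phi(\nu,s,\omega)&=\liminf_{n\to\infty}
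\frac{-\ln Z_n(\nu,s,\omega)}{\ln n}\ \in[0,1].
\end{align*}
If $\nu$ is a point mass, $\Phi$ is the value of $\ell$ for that policy. If
$\nu$ is a countable mixture with positive weights, $\Phi$ is at most the
infimum of the values of its components.

For each $s$, the essential infimum of $\Phi(\nu,s,\cdot)$ over all priors is
the infimum over some countable family. Let $\nu^*$ be a mixture, with positive
weights, of all the priors in these families. Define the \emph{attainable cost}
\[
\lambda(s,\omega)=\Phi(\nu^*,s,\omega).
\]
Then, for each fixed prior $\nu$, almost surely
\begin{equation}\label{eq:ess}
\lambda(s,\omega)\le\Phi(\nu,s,\omega)\quad\text{for all }s .
\end{equation}
Along a trajectory, put $\lambda_t=\lambda(S_t,\omega_t)$. The next lemma,
proved in Section~\ref{se:prelim}, shows that $\lambda$ bounds every
competitor.

\begin{lemma}\label{le:value}
The following hold almost surely.
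\begin{enumerate}
\item[(i)] For all $s$ and $t$,
\[
\lambda(s,\omega_t)=\min_a\lambda\big(f(s,a,W_t),\omega_{t+1}\big).
\]
Hence, whatever the actions, $\lambda_t$ is nondecreasing and has a limit
$\lambda_\infty$.
\item[(ii)] Under any given randomized policy, $\ell(C)\ge\lambda_\infty$.
\item[(iii)] Under any given advised policy,
\[
\ell(C)\ge\lambda_1-\limsup_{n\to\infty}\frac{m_n}{\log_2n}.
\]
\end{enumerate}
\end{lemma}

An increase of $\lambda_t$ is an irreversible loss.

\begin{definition}
An environment is \emph{trap-free} if there is a constant $\lambda^*$ such
that, almost surely, $\lambda(s,\omega)=\lambda^*$ for all $s\le R(W_1)$.
\end{definition}

\begin{lemma}\label{le:free}
An environment is trap-free in each of the following cases.
\begin{enumerate}
\item[(a)] The noise is ergodic and, almost surely, there is a time at which
the set of reachable states is the same from every initial state
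$s\le R(W_1)$.
\item[(b)] The noise is i.i.d., the state space is finite, and every state can
be reached from every other with positive probability.
\end{enumerate}
\end{lemma}

Case (a) covers Examples~\ref{ex:code} and~\ref{ex:rest}. It also covers
Example~\ref{ex:inf}, in which $\rho_t=0$ infinitely often. Case (b) covers all
connected finite POMDPs. Example~\ref{ex:rps} may contain traps, since an
opponent may never forgive a move.

\section{A Universal Scheme}\label{se:scheme}

Time is divided into epochs. Epoch $j$ consists of $j$ \emph{phrases}, each of
length
\[
L_j=\max\Big\{1,\Big\lfloor\frac{\ln j}{4\ln(|\A||\X|)}\Big\rfloor\Big\}.
\]
A \emph{context} is the string of action-observation pairs since the start of
the current phrase. Algorithm~\ref{al:main} stores a number $J(u)$ at each
context $u$. Like the active LZ algorithm of \cite{FMVW}, it descends the
context tree during a phrase and then updates the visited path backward. The
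update uses importance-weighted costs and a soft minimum.

\begin{algorithm}
\caption{The soft context tree algorithm.}\label{al:main}
\begin{algorithmic}[1]
\FOR{epochs $j=1,2,\ldots$}
\STATE $L\gets L_j$, $\eta\gets j^{-1/2}$, $\gamma\gets j^{-1/4}/2$,
$J(\cdot)\gets0$
\FOR{each of $j$ phrases}
\STATE with probability $\gamma$, make the phrase exploratory
\STATE $u_0\gets$ the empty context
\FOR{$d=1,\ldots,L$}
\STATE set $p_d(a)\propto\exp\big(-\eta\sum_xJ(u_{d-1}ax)\big)$
\STATE draw $a_d$ uniformly if the phrase is exploratory, and from $p_d$
otherwise
\STATE play $a_d$, observe $x_d$, set $u_d\gets u_{d-1}a_dx_d$
\ENDFOR
\STATE $q\gets(1-\gamma)\prod_dp_d(a_d)+\gamma|\A|^{-L}$
\STATE $J(u_L)\gets J(u_L)+\frac1{Lq}\sum_dg(a_d,x_d)$
\FOR{$d=L-1,\ldots,0$}
\STATE $J(u_d)\gets-\frac1\eta\ln\Big(\frac1{|\A|}\sum_a
e^{-\eta\sum_xJ(u_dax)}\Big)$
\ENDFOR
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

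The algorithm has no inputs besides $\A$, $\X$ and $g$. It performs
$O(|\A||\X|)$ arithmetic operations per step, amortized.

\section{Analysis}\label{se:analysis}

\subsection{Preliminaries}\label{se:prelim}

By stationarity, a statement that holds for almost every $\omega$ holds almost
surely at all the shifts $\omega_t$ simultaneously. We use this without further
comment.

\begin{IEEEproof}[Proof of Lemma~\ref{le:value}]
(i) It suffices to take $t=1$. Removing the first term of a cost sequence and
renumbering the rest changes $\sum_{t\le n}c_t/t$ by an amount bounded
uniformly in $n$. Apply \eqref{eq:ess} to the prior that plays $a$ and then
follows $\nu^*$. This gives
$\lambda(s,\omega)\le\lambda(f(s,a,W_1),\omega_2)$.

For the reverse inequality, let $\nu_{a,x}$ be the law of the continuation
policy after the observation $x$, when $\pi$ is drawn from $\nu^*$ conditioned
on having first action $a$. Actions of probability zero may be ignored. Put
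$(s_a,x_a)=F(s,a,W_1)$. Then
\[
Z_{n+1}(\nu^*,s,\omega)\le e\,\max_aZ_n(\nu_{a,x_a},s_a,\omega_2).
\]
Hence $\lambda(s,\omega)\ge\min_a\Phi(\nu_{a,x_a},s_a,\omega_2)$. Now apply
\eqref{eq:ess} to the finitely many priors $\nu_{a,x}$.

(ii) By Fubini's theorem we may assume that the policy is deterministic. Its
continuation from time $t$ is one of finitely many deterministic policies, one
for each observation history. Applying \eqref{eq:ess} to their point masses
gives $\ell(C)\ge\lambda_t$ for every $t$.

(iii) Let $\nu$ be the prior obtained by filling the tape with independent fair
bits. With probability $2^{-m_n}$, its first $m_n$ bits agree with the actual
advice, and then the first $n$ steps agree too. Thus
\[
Z_n(\nu,S_1,\omega)\ge2^{-m_n}\exp\Big(-\sum_{t\le n}C_t/t\Big),
\]
and the claim follows from \eqref{eq:ess}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{le:free}]
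(a) By Lemma~\ref{le:value}(i), $\lambda(s,\omega)$ is the minimum of
$\lambda(\cdot,\omega_t)$ over the states reachable from $s$ at time $t$. It is
therefore the same for all $s\le R(W_1)$. By Lemma~\ref{le:value}(i) and
Assumption~\ref{as:fin}, the common value is shift invariant. Ergodicity makes
it constant.

(b) Let $\lambda^*=\min_s\operatorname{ess\,inf}\lambda(s,\cdot)$, and let
$s^*$ attain the minimum. For $\epsilon>0$, the event
$E=\{\omega:\lambda(s^*,\omega)<\lambda^*+\epsilon\}$ has some probability
$\delta>0$. Start in any state $s$ and play independent uniform actions. The
states form a finite irreducible chain, so $s^*$ is visited infinitely often.
At each visit the future noise is independent of the past.

Consider the event that $S_t=s^*$ and $\omega_t\in E$ for some $t$. Its
conditional probability given the first $n$ actions and noise symbols is at
least $\delta$, for every $n$. By L\'evy's zero-one law it has probability one.
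Monotonicity of $\lambda_t$ then gives $\lambda(s,\omega)<\lambda^*+\epsilon$
almost surely.
\end{IEEEproof}

Let $T_k=\sum_{j\le k}jL_j$ be the end of epoch $k$, and let $\mathcal B_k$ be
the set of phrases up to that time. We will use
\begin{equation}\label{eq:growth}
|\mathcal B_k|=o(T_k),\quad \frac{T_{k+1}}{T_k}\to1,\quad
\sum_j\Big(\frac{jL_j}{T_j}\Big)^2<\infty .
\end{equation}
Let $G_b$ be the total cost paid in phrase $b$. For a prior $\mu$, let
$G_b(\mu)$ be the cost that would be paid in this phrase by starting
$\pi\sim\mu$ afresh, averaged over $\pi$. Here the state at the start of the
phrase and the noise are the actual ones.

\begin{lemma}\label{le:exp}
In any environment of the form \eqref{eq:model}, with an arbitrary state space,
and for each fixed prior $\mu$, Algorithm~\ref{al:main} satisfies
\[
\limsup_{k\to\infty}\frac1{T_k}\sum_{b\in\mathcal B_k}
\big(G_b-G_b(\mu)\big)\le0\quad\text{a.s.}
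\]
\end{lemma}

\begin{IEEEproof}
Fix an epoch $j$ so large that $(|\A||\X|)^L\le j^{1/4}$. Condition on $S_1$,
on all the noise, and on the algorithm's earlier random choices. Let $\Pi_L$ be
the set of deterministic policies for $L$ steps. Then
$\ln|\Pi_L|\le|\X|^L\ln|\A|$.

The \emph{score} of $\pi\in\Pi_L$ is the sum of $J$ over the length-$L$
contexts consistent with $\pi$. A policy rooted at a context consists of an
action and one subpolicy for each observation. By backward induction,
$e^{-\eta J(u)}$ is therefore the average of $e^{-\eta\cdot\text{score}}$ over
the policies rooted at $u$. Consequently, a nonexploratory phrase $b$ follows a
policy drawn from the distribution $w_b(\pi)\propto e^{-\eta\cdot\text{score}}$.

Given the state at the start of the phrase, each action string
$\alpha\in\A^L$ determines the observations and an average cost
$y_b(\alpha)\in[0,1]$. Each policy determines a string $\alpha_b(\pi)$. Write
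$y_b(\pi)=y_b(\alpha_b(\pi))$, and let $w_b(\alpha)$ be the total weight of the
policies that determine $\alpha$. The string $\alpha$ is played with
probability
\[
q_b(\alpha)=(1-\gamma)w_b(\alpha)+\gamma|\A|^{-L}.
\]
When it is played, the score of $\pi$ increases by
\[
\hat y_b(\pi)=\mathbf 1\{\alpha_b(\pi)=\alpha\}\,y_b(\alpha)/q_b(\alpha).
\]
Conditionally on the earlier phrases, $\hat y_b(\pi)$ has mean $y_b(\pi)$. The
sum $\sum_\pi w_b(\pi)\hat y_b(\pi)^2$ has conditional mean at most
$\sum_\alpha w_b(\alpha)/q_b(\alpha)\le2|\A|^L$.

The standard exponential-weights inequality, which follows from
$e^{-z}\le1-z+z^2/2$ for $z\ge0$, states that for each $\pi$,
\[
\sum_b\big(\langle w_b,\hat y_b\rangle-\hat y_b(\pi)\big)
\le\frac{\ln|\Pi_L|}{\eta}+\frac\eta2\sum_b\langle w_b,\hat y_b^2\rangle .
\]
Exploration adds at most $\gamma$ to the expected average cost of a phrase.
Take expectations and average over $\pi\sim\mu$. The sum $D_j$ of
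$G_b-G_b(\mu)$ over the epoch then has conditional mean at most
\[
L\Big(\frac{|\X|^L\ln|\A|}{\eta}+\eta j|\A|^L+\gamma j\Big)
\le L_j\,j^{3/4}(\ln|\A|+2).
\]
These bounds sum to $o(T_k)$. Since $|D_j|\le jL_j$, the strong law for
martingale differences and \eqref{eq:growth} complete the proof.
\end{IEEEproof}

\subsection{A Stopping Lemma}

We now construct a prior to use in Lemma~\ref{le:exp}. It depends on the
environment and is needed only in the analysis.

Fix a target $\tau\in(0,1]$ and an integer $N\ge2$. A \emph{trial} proceeds as
follows.
\begin{enumerate}
\item Draw $\pi$ from $\nu^*$. Independently, draw an integer $k\ge1$ with
probability $1/(k(k+1))$.
\item Start $\pi$ afresh. After its $t$th step, at which it pays $c_t$, stop
with probability
\begin{equation}\label{eq:hazard}
\frac{1+c_t-\tau}{t+1}.
\end{equation}
\item Stop in any case after $\min\{2^k,N\}$ steps.
\end{enumerate}
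The quantity \eqref{eq:hazard} lies in $[0,1]$. The \emph{excess} of the trial
is the sum of $c_t-\tau$ over the steps it plays. Let $e_N(s,\omega)$ be the
expected excess from state $s$, with the noise held fixed at $\omega$.

\begin{lemma}\label{le:stop}
For every $s$, $\omega$ and $N$, we have $e_N(s,\omega)\le1$. If
$\lambda(s,\omega)<\tau$, then $e_N(s,\omega)\le0$ for all sufficiently large
$N$.
\end{lemma}

\begin{IEEEproof}
Fix $\pi$ and $k$, and put $n=\min\{2^k,N\}$ and $c_t=c_t(\pi,s,\omega)$.
Define
\[
Y_0=1,\qquad Y_t=\prod_{i=1}^t\Big(1+\frac{\tau-c_i}{i}\Big)>0 .
\]
For $t\le n$, the probability that step $t$ is played is
\[
\prod_{i=1}^{t-1}\frac{i+\tau-c_i}{i+1}=\frac{Y_{t-1}}{t}.
\]
The expected excess therefore telescopes:
\begin{equation}\label{eq:tele}
\sum_{t=1}^n\frac{Y_{t-1}}{t}(c_t-\tau)
=\sum_{t=1}^n(Y_{t-1}-Y_t)=1-Y_n .
\end{equation}
This proves the first claim.

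The first factor of $Y_n$ is at least $\tau$, and hence at least
$\tau e^{-1}e^{\tau-c_1}$. For the other factors, use $\ln(1+z)\ge z-z^2$ for
$|z|\le1/2$, together with $\sum_{i\ge2}i^{-2}<1$. Since
$\sum_{t\le n}1/t\ge\ln n$, we obtain
\[
Y_n\ge\tau e^{-2}\,n^\tau\exp\Big(-\sum_{t=1}^n\frac{c_t}{t}\Big).
\]
Average \eqref{eq:tele} over $\pi$ and $k$, and keep only one of the
nonnegative terms. For every $k$ with $2^k\le N$, this gives
\begin{equation}\label{eq:gain}
e_N(s,\omega)\le1-\frac{\tau e^{-2}\,2^{k\tau}}{k(k+1)}\,
Z_{2^k}(\nu^*,s,\omega).
\end{equation}

Suppose that $\lambda(s,\omega)<\tau'<\tau$. Then $Z_n\ge n^{-\tau'}$ for
infinitely many $n$. Because $Z_n$ is nonincreasing in $n$, it follows that
$Z_{2^k}\ge2^{-(k+1)\tau'}$ for infinitely many $k$. For a large such $k$, the
right side of \eqref{eq:gain} is negative, and this bound holds for every
$N\ge2^k$.
\end{IEEEproof}

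Identity \eqref{eq:tele} holds for each cost sequence separately. It can
therefore be used at a starting time that depends on the noise, and from a
hidden state that is correlated with the future noise.

\subsection{Average Cost Optimality}

\begin{theorem}\label{th:main}
In every stationary environment satisfying Assumption~\ref{as:fin},
Algorithm~\ref{al:main} achieves
\[
\limsup_{T\to\infty}\frac1T\sum_{t=1}^TC_t=\lambda_\infty\quad\text{a.s.}
\]
\end{theorem}

\begin{IEEEproof}
The inequality $\ge$ follows from Lemma~\ref{le:value}(ii) and
\eqref{eq:logavg}. For the other direction, fix a rational $\tau\in(0,1]$. It
suffices to show that the left side is at most $\tau$, almost surely on the
event $\{\lambda_\infty<\tau\}$.

\emph{Step 1: Few times are bad.} Let $B_N$ be the set of $\omega$ for which
there are $s\le R(W_1)$ and $N'\ge N$ with $\lambda(s,\omega)<\tau$ and
$e_{N'}(s,\omega)>0$. Since $R(W_1)$ is finite, Lemma~\ref{le:stop} shows that
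$B_N$ decreases to the empty set. Call time $t$ \emph{bad} if
$\omega_t\in B_N$. By Birkhoff's theorem, the bad times have density
$\delta_N=\Pr(B_N\mid\mathcal I)$, where $\mathcal I$ is the invariant
$\sigma$-algebra. Moreover, $\delta_N\downarrow0$ almost surely. Whether a time
is bad does not depend on any action.

\emph{Step 2: Few phrases are risky.} Call a phrase \emph{risky} if
$\lambda<\tau$ at its start, and some action string for the phrase would lead
to a state with $\lambda\ge\tau$. This is determined by $S_1$, the noise and
the earlier phrases. In epoch $j$, such a string is played with conditional
probability at least $\gamma|\A|^{-L_j}\ge\kappa j^{-1/2}$, where $\kappa>0$
depends only on $|\A|$ and $|\X|$.

The sequence $\lambda_t$ is nondecreasing, so it crosses $\tau$ at most once.
Writing $j(b)$ for the epoch of phrase $b$, we conclude that
\[
\E\sum_{b\text{ risky}}\kappa\,j(b)^{-1/2}\le1 .
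\]
The sum is thus finite almost surely. It follows that $\mathcal B_k$ contains
$O(\sqrt k)$ risky phrases, and their total length is $o(T_k)$.

\emph{Step 3: Repeated trials do well in the other phrases.} Let $\mu$ be the
randomized policy that runs independent trials one after another. Consider a
phrase $b$ of length $L$ that starts with $\lambda<\tau$ and is not risky.
Whatever is played in it, every state visited at a time $t$ satisfies
$s\le R(W_t)$ and $\lambda(s,\omega_t)<\tau$.

Run $\mu$ in this phrase. Consider a trial that starts with at least $N$ steps
of the phrase remaining. It finishes within the phrase. Given the preceding
trials, its expected excess is at most $0$ if its starting time is not bad, and
at most $1$ otherwise. Different trials start at different times. The trials
that start later occupy fewer than $N$ steps of the phrase. Hence
\begin{equation}\label{eq:phrase}
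G_b(\mu)\le\tau L+N+\#\{\text{bad times in }b\}.
\end{equation}

\emph{Step 4: Conclusion.} On $\{\lambda_\infty<\tau\}$, every phrase starts
with $\lambda<\tau$. Sum \eqref{eq:phrase} over the phrases that are not risky,
and bound the cost of each risky phrase by its length. By Steps 1 and 2 and
\eqref{eq:growth},
\[
\limsup_{k\to\infty}\frac1{T_k}\sum_{b\in\mathcal B_k}G_b(\mu)
\le\tau+\delta_N .
\]
Lemma~\ref{le:exp} gives the same bound for the algorithm's costs. Since
$T_{k+1}/T_k\to1$, the bound holds along all times. Finally, let $N\to\infty$.
\end{IEEEproof}

\begin{corollary}\label{co:opt}
Suppose that the environment is also trap-free.
\begin{enumerate}
\item[(i)] Under Algorithm~\ref{al:main},
$\limsup_T\frac1T\sum_{t\le T}C_t=\lambda^*$ almost surely.
\item[(ii)] The minimum of \eqref{eq:obj} over all randomized policies is
$\lambda^*$, and Algorithm~\ref{al:main} attains it.
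\item[(iii)] No advised policy with $m_n=o(\log n)$ does better, either almost
surely or in the sense of \eqref{eq:obj}.
\item[(iv)] For every $\epsilon>0$, some randomized policy with finite memory
has cost \eqref{eq:obj} at most $\lambda^*+\epsilon$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Part (i) is Theorem~\ref{th:main}. By Fatou's lemma for bounded sequences, it
implies that the algorithm's cost \eqref{eq:obj} is at most $\lambda^*$.

By Lemma~\ref{le:value}, every competitor in (ii) or (iii) has
$\ell(C)\ge\lambda^*$ almost surely. Fatou's lemma gives
$\ell(\E C)\ge\lambda^*$. Applying \eqref{eq:logavg} to $C$ and to $\E C$
proves both parts.

For (iv), we may assume $\lambda^*<1$. Take $\tau\in(\lambda^*,1]$. The policy
$\mu$ of Step 3 has finite memory, since a trial lasts at most $N$ steps.
Because there are no traps, \eqref{eq:phrase} applies to every interval
$[1,L]$. The cost \eqref{eq:obj} of $\mu$ is therefore at most
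$\tau+\Pr(B_N)$.
\end{IEEEproof}

\subsection{Continuous Kernels}

The algorithm also handles fading memory with no condition on the rate of
fading. The following setting contains that of \cite{FMVW}, where the kernel
depends on finitely many coordinates.

\begin{theorem}\label{th:cont}
Suppose that $X_t$ is drawn from $P(\cdot\mid h_t,A_t)$, where $h_t$ is the
left-infinite history of action-observation pairs and $P$ is continuous in
$h_t$ in the product topology. Suppose that the infimum of \eqref{eq:obj} has
the same value $\lambda^*$ for every initial history. Then
Algorithm~\ref{al:main} satisfies
$\limsup_T\frac1T\sum_{t\le T}C_t\le\lambda^*$ almost surely, and it minimizes
\eqref{eq:obj}.
\end{theorem}

\begin{IEEEproof}
Represent the environment in the form \eqref{eq:model}, with state $h_t$ and
i.i.d.\ uniform noise. Fix $\tau>\lambda^*$. For each history $h$, there are an
integer $n$ and a deterministic policy whose expected cost over $n$ steps from
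$h$ is less than $\tau n$. By continuity, this remains true near $h$. By
compactness, finitely many such pairs suffice. Their lengths are at most some
$N$, and the last $K$ action-observation pairs determine which to use, for some
$K$.

Let $\mu$ play $K$ arbitrary steps and then run these policies one after
another, choosing each from the last $K$ pairs. From every history, its
expected cost over $L$ steps is at most $\tau L+K+N$. This bounds the mean of
$G_b(\mu)$ given everything that precedes phrase $b$. The strong law for
martingale differences, \eqref{eq:growth} and Lemma~\ref{le:exp} show that the
algorithm's limiting average cost is at most $\tau$. Let
$\tau\downarrow\lambda^*$ and apply Fatou's lemma.
\end{IEEEproof}

\subsection{On the Limits of Universality}

The loss $\lambda_\infty-\lambda_1$ cannot be avoided in general. In one
environment the first action may decide between permanent costs $0$ and $1$,
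and in another the roles of the actions may be reversed. Stationarity and some
restriction on the state are also needed. If the noise is an arbitrary fixed
sequence, or if the state is an unbounded clock, the task can be to guess an
arbitrary binary sequence known to the competitor. There is no uniform rate of
convergence, because the class contains combination locks of every length.

The restriction on advice is also necessary.

\begin{theorem}\label{th:sharp}
There is a stationary environment with two states and two actions in which
$\lambda_t$ does not depend on the actions, and the following hold.
\begin{enumerate}
\item[(i)] Every randomized policy has $\E C_t\ge9/32$ for all $t$.
\item[(ii)] Some advised policy with $m_n\le(2+o(1))\log_2n$ has finite total
cost, almost surely.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

The advice in this construction is information that an agent acting since time
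$-\infty$ could have collected. In Algoet's theory \cite{Algoet}, an agent that
starts at time $1$ asymptotically matches one that has seen the infinite past.
Theorem~\ref{th:sharp} shows that this fails once actions affect what is
observed.

The construction also limits how far Assumption~\ref{as:fin} can be relaxed.
Regard the keys defined in the Appendix as part of the state. Given the noise,
the state can then produce only $n^{2+o(1)}$ different behaviors over the first
$n$ steps. Yet no agent can match a policy that knows the initial state.

\section{Conclusion}\label{se:conc}

For finite-state systems driven by stationary noise, knowledge of the model has
no long-term value except in avoiding traps. A context tree algorithm with
bounded work per step attains whatever cost remains attainable. The proof rests
on one stopping identity and the ergodic theorem.

Our competitors are policies for the infinite horizon. We have not compared the
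algorithm with policies designed separately for each finite horizon. It would
be interesting to determine which noise processes make these two benchmarks
agree, and which permit a useful rate of convergence.

\appendix[Proof of Theorem~\ref{th:sharp}]

\emph{The noise.} Put $n_0=32$, and for $k\ge1$ put $b_k=2^{k+2}$ and
$n_k=b_kn_{k-1}$. Partition the integers into \emph{$k$-blocks} of length
$n_k$, so that each $k$-block consists of $b_k$ consecutive $(k-1)$-blocks, its
children. Choose the position of time $0$ in its $0$-block uniformly. For each
$k\ge1$, independently choose the position of its $(k-1)$-block among the $b_k$
children uniformly. Give every $k$-block with $k\ge1$ an independent uniform
\emph{key} of $2k+4$ bits. This structure is stationary. Almost surely, any two
times share a block.

The \emph{lobby} of a $k$-block is its first child if $k\ge1$, and its first
$16$ steps if $k=0$. A block is \emph{live} if it is not contained in the lobby
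of a larger block. The parent of a live block is live. Since
$\sum_{k\ge1}1/b_k=1/4$, each time lies in only finitely many lobbies, almost
surely. Thus each time lies either in the lobby of exactly one live block or in
the second half of a live $0$-block. Call times of the second kind
\emph{paying}. A given time is paying with probability at least
$\frac12\cdot\frac34$.

\emph{The dynamics.} The actions are bits. The states are \textsf{pass} and
\textsf{fail}, and the initial state is \textsf{fail}. The lobby of a live
$k$-block has three phases, which are marked in the observations.
\begin{enumerate}
\item For $k+1$ steps, beginning with a special start symbol, the observations
announce $k$ in unary. The state is set to \textsf{pass}.
\item For $2k+6$ steps, the actions are compared with the bits of the parent's
key. Any mismatch sets the state to \textsf{fail}. Nothing is revealed during
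this phase.
\item If $k\ge1$, the next $2k+4$ observations display the block's own key when
the state is \textsf{pass}. They are blank otherwise.
\end{enumerate}
These phases take at most $5k+11$ steps and fit in the lobby. Its remaining
steps are idle. At a paying time the state is unchanged and is observed, and
the cost is $1$ for \textsf{fail} and $0$ for \textsf{pass}. All other costs
are $0$.

The symbol $W_t$ records the phase and the relevant key bit, so the environment
has the form \eqref{eq:model}. The state is overwritten in every live lobby. By
Lemma~\ref{le:value}(i), $\lambda_t$ does not depend on the actions.

\emph{Proof of (i).} Condition on the positions of the blocks, and fix a paying
time $t$. Let $Q_0\subset Q_1\subset\cdots$ be the blocks containing it. Say
that the agent \emph{passes} a block if it enters the parent's entire key in
that block's lobby. The cost at $t$ is $0$ only if the agent passes $Q_0$.

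For all large $k$, the lobby of $Q_k$ precedes time $1$, so $Q_k$ is not
passed. Hence, if $Q_0$ is passed, there is a $k\ge1$ such that $Q_{k-1}$ is
passed and $Q_k$ is not. In that case the key of $Q_k$ is never displayed.
Until the agent first enters this key correctly, its observations are those it
would receive if every entry were rejected, and those observations are
independent of the key. It has at most $b_k$ attempts. The probability of this
event is therefore at most $b_k2^{-(2k+4)}=1/b_k$.

Summing over $k$, the agent passes $Q_0$ with probability at most $1/4$. Thus
$\E C_t\ge\frac38\cdot\frac34=\frac9{32}$.

\emph{Proof of (ii).} Let the tape list the keys of the blocks containing time
$1$, in increasing order of level. The policy ignores any lobby whose start
symbol it has missed. In every other live lobby, of level $k$ say, it enters
the last key of level $k+1$ that it has recorded. If it has recorded none, it
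reads that key from the tape. It records each key that is then displayed.

By induction over time, the policy passes every live block that begins at time
$1$ or later. Indeed, the parent either began before time $1$, in which case
its key is on the tape, or was itself passed. Costs are therefore incurred only
in the $0$-block containing time $1$.

The probability that a $k$-block begins in $[1,n_k/k^2]$ is at most $1/k^2$. By
the Borel-Cantelli lemma this happens for only finitely many $k$. So, for large
$n$, the highest level $k$ of a lobby that has begun in $[1,n]$ satisfies
$n_k\le k^2n$. By time $n$, the policy has read at most
\[
\sum_{i=1}^{k+1}(2i+4)=2\log_2\frac{n_{k+1}}{32}
\]
bits. Since $\log_2n_k\sim k^2/2$, this is at most $(2+o(1))\log_2n$.
\hfill\IEEEQED

\end{document}
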